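\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{On the Times of Flight in a Column of Bouncing Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherubini, Metafune and Paparella described a bouncing ball as two point masses joined by a spring with damping coefficient $\mu$. They proved that, unless the ball sticks to the floor, its times of flight satisfy $\mu n\tau_n\to3$. We extend their theorem to a column of $N$ such balls. For every $N$, every initial condition and every contact that does not stick, the limit points of $\mu n\tau_n$ lie in $[3/2,6]$. For each $N\ge4$ both constants are attained, by one and the same motion. The limit $3$ fails for some motions as soon as $N\ge2$, but it holds on a set of initial conditions having density one at the state of rest. For two balls the limit always exists, and is $3$ or $3/2$.
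\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the way in which a pile of deformable grains settles under gravity. If grains are rigid and collide with a constant restitution coefficient, they may undergo infinitely many collisions in a finite time. This \emph{inelastic collapse} \cite{MY} already occurs for one bead on a floor.

A remedy is to make all impacts elastic, and to let energy be dissipated by the internal vibrations of the grains. Cherubini, Metafune and Paparella \cite{CMP} carried out this program for a single ball, made of two point masses and a damped spring. Their main theorem says that either the lower mass eventually stays on the floor, or it bounces forever with times of flight
\begin{equation}\label{law}
\tau_n\sim\frac{3}{\mu n}.
\end{equation}
A one-dimensional gas of the same grains was studied by Paparella and Passoni \cite{PP}, who analyzed binary collisions, described the mechanism that prevents collapse, and simulated the cooling of the gas. The absence of collapse, for any number of grains, is also a consequence of Ballard's general theory \cite{B00,B01}, and we claim no novelty for it. That theory gives no rate for the impacts, and we know of no counterpart of \eqref{law} for more than one ball.

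It is natural to expect \eqref{law} at every contact of a column of balls, since each contact obeys it when the others are closed. However, the dampers transmit every impact to the neighboring contacts, and the cumulative effect is of the same order as the damping itself. We show that the expectation is false for two or more balls, and we find the optimal substitute for it: the law \eqref{law} is asymptotically correct within a factor of two in either direction, whatever the height of the column and the initial condition.

The model and the results are presented in section \ref{sec:model}. In sections \ref{sec:state} and \ref{sec:bounds} we prove the convergence to equilibrium and the main theorem. Section \ref{sec:typical} deals with motions that obey \eqref{law}, and section \ref{sec:anomalous} with motions that attain the bounds. Two balls are treated in section \ref{sec:two}, and some open questions are listed in section \ref{sec:end}.

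\section{Equations of Motion}\label{sec:model}

We use the dimensionless units of \cite{CMP}, with gravity $\gamma>0$ and damping coefficient $\mu>0$. The lower and upper masses of the $j$-th ball have heights $x_j$ and $y_j$, and obey
\begin{equation}\label{xy}
\begin{gathered}
\ddot x_j=-\gamma+S_j+\Lambda_j,\qquad \ddot y_j=-\gamma-S_j-\Lambda_{j+1},\\
S_j=\tfrac12(y_j-x_j-1)+\mu(\dot y_j-\dot x_j),\qquad j=1,\dots,N,
\end{gathered}
\end{equation}
with $\Lambda_{N+1}=0$. The only constraints are that the gaps
\[
u_1=x_1,\qquad u_j=(x_j-y_{j-1})/\sqrt2\quad(2\le j\le N)
\]
be non-negative. Contact $j$ is \emph{closed} when $u_j=0$. A \emph{motion} is a solution whose velocities have locally bounded variation, such that the reaction $\Lambda_j$ is a non-negative measure carried by $\{u_j=0\}$, and $\dot u_j(t^+)=-\dot u_j(t^-)$ whenever $u_j(t)=0$. The gaps have orthogonal gradients, so simultaneous impacts cause no ambiguity. For $N=1$ this is the model of \cite{CMP}.

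We use the following theorem of Ballard \cite{B00,B01}. For a mechanical system with analytic data, frictionless unilateral constraints with independent gradients, and elastic impacts, each admissible initial state generates a unique maximal motion. This motion is analytic on a right neighborhood of every instant, and it is global if the forces grow at most linearly. The theorem also applies after reversing time, which only changes the sign of $\mu$. Hence on a bounded interval every motion consists of finitely many analytic pieces.

In static equilibrium all contacts are closed and $\Lambda_j=2\gamma(N-j+1)$. Let $c_1,\dots,c_N$ be the displacements from equilibrium of $(x_{j+1}+y_j)/\sqrt2$, for $j<N$, and of $y_N$. The coordinates $q=(u,c)$ are orthonormal. If $\ell_j$ is the displacement of $y_j-x_j$, then
\[
\sum_j\ell_j^2=q\cdot Lq,\qquad L=\begin{pmatrix}I+A&P\\P^T&\Omega\end{pmatrix}.
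\]
Here $A$ is symmetric and tridiagonal, with zero diagonal, $A_{12}=1/\sqrt2$ and $A_{j,j+1}=1/2$ for $j\ge2$. The matrices $I+A$ and $\Omega$ are positive definite, because $\ell=0$ together with either $c=0$ or $u=0$ implies $q=0$. Equations \eqref{xy} become
\begin{equation}\label{q}
\ddot q=-L(\tfrac12q+\mu\dot q)+(R-g,0),
\end{equation}
where $R_1=\Lambda_1$, $g_1=2\gamma N$, and $R_j=\sqrt2\Lambda_j$, $g_j=2\sqrt2\gamma(N-j+1)$ for $j\ge2$. The uniformity of our bounds in $N$ comes from the identity
\begin{equation}\label{beta}
(Ag)_j=\beta_jg_j,\qquad \beta_1=1-\frac1N,\qquad\beta_2=\dots=\beta_N=1.
\end{equation}
The mechanical energy is continuous across impacts, and satisfies
\begin{equation}\label{H}
H=\tfrac12|\dot q|^2+\tfrac14q\cdot Lq+g\cdot u,\qquad\dot H=-\mu\,\dot q\cdot L\dot q=-\mu|\dot\ell|^2.
\end{equation}

We denote by $\tau^{(j)}_n$ the time between the $n$-th and the $(n+1)$-th impact at contact $j$. Our main theorem is the following.

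\begin{thm}\label{thm:main}
Every motion tends to the static equilibrium. From some time on, each contact $j$ either stays closed, or undergoes an infinite sequence of instantaneous impacts with
\[
\frac32\le\frac{3}{1+\beta_j}\le\liminf_{n\to\infty}\mu n\tau^{(j)}_n\le\limsup_{n\to\infty}\mu n\tau^{(j)}_n\le\frac{6}{2-\beta_j}\le6 .
\]
\end{thm}

For $N=1$ we have $\beta_1=0$, and we recover the main theorem of \cite{CMP}. (Remark \ref{rem:one} adds an error term to it.) The constants $3/2$ and $6$ cannot be improved, for any value of the parameters.

\begin{thm}\label{thm:sharp}
Let $\mu,\gamma>0$ be arbitrary.
\begin{itemize}
\item[(a)] If $N\ge2$, there is a motion with $\mu n\tau^{(N)}_n\to3/2$.
\item[(b)] If $N\ge4$, there is a motion with
\[
\liminf_{n\to\infty}\mu n\tau^{(N)}_n=\frac32,\qquad\limsup_{n\to\infty}\mu n\tau^{(N)}_n=6,\qquad\lim_{n\to\infty}\mu n\tau^{(N-1)}_n=\frac{72}{23}.
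\]
\end{itemize}
\end{thm}

Near equilibrium such motions are rare. To say this precisely, we set
\[
E_j=\tfrac12\dot u_j^2+g_ju_j,\qquad\kappa=\frac{\min_{a\le b}\big|\sum_{j=a}^b(-1)^jE_j\big|}{E_1+\dots+E_N},\qquad\zeta=\frac1{40(N+3)},
\]
with $\kappa=0$ if all the $E_j$ vanish.

\begin{thm}\label{thm:typical}
There is $H_0>0$ such that, if $0<H\le H_0$ and $\kappa\ge H^\zeta$ at some instant, then $\mu n\tau^{(j)}_n\to3$ for every $j$. The initial conditions for which this conclusion fails occupy a fraction $O(h^\zeta)$ of the Lebesgue measure of $\{H\le h\}$, as $h\to0$.
\end{thm}

For two balls we can list all the possibilities.

\begin{thm}\label{thm:two}
Let $N=2$. At a contact that does not eventually stay closed, $\mu n\tau^{(j)}_n$ has a limit. The limit is $3$ if $j=1$, and it is $3$ or $3/2$ if $j=2$.
\end{thm}

\section{Asymptotic State}\label{sec:state}

We write $\ve=\sqrt H$. Constants, including those implied by $O(\cdot)$, may depend on $N,\mu,\gamma$. The words \emph{low energy} mean that $H$ is below a suitably small constant.

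The first block of \eqref{q} reads
\begin{equation}\label{u}
\ddot u=R-g-F,\qquad F=\mu(I+A)\dot u+\eta,
\end{equation}
with $\eta=\frac12(I+A)u+P(\frac12c+\mu\dot c)$. In terms of the continuous variable $z=(c,\dot c+\mu P^Tu)$ we have
\begin{equation}\label{z}
\dot z=\cA z+O(|u|),\qquad\cA=\begin{pmatrix}0&I\\-\Omega/2&-\mu\Omega\end{pmatrix},\qquad\eta=\mathcal Cz+\mathcal Du,
\end{equation}
for constant matrices $\mathcal C,\mathcal D$. At low energy $u=O(\ve^2)$, while $q,\dot q,\ddot c,z,\eta,\dot\eta,F$ are $O(\ve)$. Moreover $H$ is comparable with $\sum_jE_j+|z|^2$.

\begin{lem}\label{lem:decay}
Along every motion $H\to0$. If the energy is low at time $t$, then $\ve(t')\le Ce^{-(t'-t)/C}\ve(t)$ for all $t'\ge t$.
\end{lem}

\begin{proof}
By \eqref{H}, $q$ and $\dot q$ are bounded and $\int^\infty|\dot\ell|^2<\infty$. Integrating \eqref{u}, we see that the mass of $R$, and hence the variation of $\dot q$, is uniformly bounded on unit intervals. Thus a subsequence of the translates $q(k+\cdot)$ converges locally uniformly, with the velocities converging almost everywhere and the reactions weakly.

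The limit is a bounded solution of \eqref{xy} with $\dot\ell=0$, whose reactions are carried by the closed contacts. For this solution $\Lambda_j+\Lambda_{j+1}=-2S_j$ is constant. Starting from $j=N$, we find that all reactions, and hence all accelerations, are constant. Being bounded, the solution is at rest. Then $\Lambda_j=2\gamma(N-j+1)>0$, so all contacts are closed and $q=0$. Since $H$ is monotone, $H\to0$.

At low energy, the positivity of $I+A$ and $\Omega$ and the identity $u\cdot R=0$ give
\begin{align*}
\frac{d}{dt}(H+2\mu\,u\cdot P\dot c)&=-\mu\,\dot u\cdot(I+A)\dot u-\mu\,\dot c\cdot\Omega\dot c+O(\ve^3)\le-|\dot q|^2/C+O(\ve^3),\\
\frac{d}{dt}(q\cdot\dot q)&=|\dot q|^2-\tfrac12q\cdot Lq-\mu\,q\cdot L\dot q-g\cdot u\le C|\dot q|^2-H.
\end{align*}
For small $\lambda>0$, the continuous function $V=H+2\mu\,u\cdot P\dot c+\lambda q\cdot\dot q$ is therefore comparable with $H$ and satisfies $\dot V\le-\lambda H/2$.
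\end{proof}

From now on the energy is assumed to be low.

\section{Bounds on the Times of Flight}\label{sec:bounds}

\subsection{Amplitudes and Phases}

Let $w_j=\sqrt{2E_j}$, and let $s(\theta)=1-2(\theta-\lfloor\theta\rfloor)$ be the sawtooth function. As long as $w_j>0$, we define a continuous phase $\theta_j$, which is an integer exactly at the impacts, by
\[
\dot u_j=w_js_j,\qquad u_j=\frac{w_j^2}{2g_j}(1-s_j^2),\qquad s_j=s(\theta_j).
\]
Then \eqref{u} gives
\begin{equation}\label{polar}
\dot w_j=-F_js_j,\qquad\dot\theta_j=\frac{g_j+F_j(1-s_j^2)}{2w_j}.
\end{equation}
A flight lasts $O(w_j)$, because during it $\ddot u_j\le-g_j/2$. Hence $w_j$ and $\dot\theta_j$ are constant over a flight, up to factors $1+O(\ve)$. The duration $\tau$ of the flight therefore satisfies
\begin{equation}\label{flight}
\tau=\frac{2w_j}{g_j}(1+O(\ve)),\qquad\int_{\rm flight}s_j^2\,dt=\frac\tau3(1+O(\ve)).
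\end{equation}

\begin{lem}\label{lem:master}
Either contact $j$ is closed at all times, or $w_j>0$ at all times. In the second case there are infinitely many impacts, all instantaneous, and for $t\le t'$
\begin{equation}\label{master}
\log\frac{w_j(t')}{w_j(t)}=-\frac\mu3(1+\beta_j)(t'-t)+\frac{\mu}{2g_j}\int_{(t,t']}(1-s_j^2)\,(AR)_j+O(\ve(t)).
\end{equation}
\end{lem}

\begin{proof}
We regard $G_j=g_j+\mu(A\dot u)_j+\eta_j$ as an effective gravity, so that $\ddot u_j=R_j-G_j-\mu\dot u_j$. We set
\[
v_j=(\dot u_j^2+2G_ju_j)^{1/2}=w_j(1+O(\ve)).
\]
By \eqref{u} and \eqref{beta} we have, in the sense of measures,
\begin{equation}\label{dG}
d(v_j^2)=-2\mu\dot u_j^2\,dt+2u_j\,dG_j,\qquad dG_j=\mu(AR)_j-(\mu\beta_jg_j+O(\ve))\,dt.
\end{equation}
On an analytic piece of the motion the derivative of $v_j^2$ is $O(v_j^2)$. Between two pieces $v_j^2$ is multiplied by $1+O(\ve)$. So $v_j$ vanishes always or never. In the latter case every zero of $u_j$ is an impact with non-zero speed, and every flight ends.

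Dividing by $2v_j^2$, and noting that the jumps of $G_j$ are $O(\ve)$, we find
\begin{equation}\label{dlogv}
d\log v_j=-\mu s_j^2\,dt+\frac{1-s_j^2}{2g_j}\,dG_j+O(\ve)(dt+|dG_j|).
\end{equation}
The measure $|dG_j|$ has bounded mass on unit intervals. By Lemma \ref{lem:decay}, the last term then contributes $O(\ve(t))$ on $(t,t']$. The same lemma and \eqref{flight} give $\int_t^{t'}s_j^2=(t'-t)/3+O(\ve(t))$. Inserting \eqref{dG} in \eqref{dlogv} we obtain \eqref{master}.
\end{proof}

\subsection{Proof of the Main Theorem \ref{thm:main}}

Only the inequalities remain to be proved. Integrating \eqref{u}, we see that the non-negative measure $(AR)_j$ has mass $\beta_jg_j(t'-t)+O(\ve(t))$ on $(t,t']$. Since $0\le1-s_j^2\le1$, formula \eqref{master} yields
\begin{equation}\label{twosided}
-\frac{\mu(1+\beta_j)}3(t'-t)-C\ve(t)\le\log\frac{w_j(t')}{w_j(t)}\le-\frac{\mu(2-\beta_j)}6(t'-t)+C\ve(t).
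\end{equation}
Let $t_n$ be the impact times at contact $j$, so that $n=\theta_j(t_n)+O(1)$. By \eqref{polar} and \eqref{flight},
\begin{equation}\label{count}
n\tau_n^{(j)}\sim\int_0^{t_n-t_0}\frac{w_j(t_n)}{w_j(t_n-\sigma)}\,d\sigma .
\end{equation}
The integrand is at most $Ce^{-\mu\sigma/6}$, so the theorem follows from \eqref{twosided} and Fatou's lemma.\qed

\medskip
We say that contact $j$ has \emph{rate} $\rho$ if $w_j(t+\sigma)/w_j(t)\to e^{-\rho\sigma}$ as $t\to\infty$, for every $\sigma$. In that case \eqref{count} gives $n\tau_n^{(j)}\to1/\rho$.

\section{Typical Motions}\label{sec:typical}

\subsection{Exchange of Energy between Contacts}

We introduce the continuous functions
\[
W_j=E_j+\tfrac23\mu u_j\dot u_j+(\mathcal Cz)_ju_j=E_j(1+O(w_j+|z|)),
\]
which coincide with $E_j$ at the impacts. We have $\dot E_j=-F_j\dot u_j$ and $\frac d{dt}(u_j\dot u_j)=\frac32\dot u_j^2-E_j-u_jF_j$. Together with \eqref{z}, this gives
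\begin{equation}\label{W}
\dot W_j=-\tfrac23\mu W_j-\mu\dot u_j(A\dot u)_j+B_j(u,\dot u)+O\big(u_j(|z|+|u|)\big),
\end{equation}
where $B_j$ is a bilinear form with constant coefficients.

Fix a time $t_0$ and put $\bar w^2=\sum_kE_k(t_0)$. In this subsection $\ve$ stands for $\ve(t_0)$. On $[t_0,t_0+1]$ let $\cE_j=e^{2\mu(t-t_0)/3}E_j/\bar w^2$. By \eqref{twosided}, each $\cE_j$ changes there by a bounded factor. By \eqref{W}, its increment over a subinterval $J$ is
\begin{equation}\label{flux}
\Phi_{j-1}(J)+\Phi_j(J)+O(\ve),\qquad\Phi_j(J)=-2\mu A_{j,j+1}\int_J\sqrt{\cE_j\cE_{j+1}}\,s_js_{j+1}\,dt,
\end{equation}
with $\Phi_0=\Phi_N=0$.

The term $\Phi_j$ is small unless the frequencies $f_j=g_j/(2w_j)$ and $f_{j+1}$ are in resonance. Given an integer $Q\ge2$ and $\omega>0$, let
\[
r_j=\log(f_j/f_{j+1}),\qquad\cZ=\{\log(k/k'):1\le k,k'\le Q\}.
\]
We call the link $j$ \emph{non-resonant} when $\operatorname{dist}(r_j,\cZ)\ge\omega$. The links $0$ and $N$ are always non-resonant.

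\begin{lem}\label{lem:nonres}
Suppose that $\cE_k(t_0)\ge\delta/2$ for all $k$, and that link $j$ is non-resonant throughout $J$. Then
\[
|\Phi_j(J)|\le C\big(Q^{-1/2}+\ve^{1/3}\delta^{-1/2}+\ve^{1/3}\omega^{-1}\log^2Q\big)|J|+C\ve^{2/3}.
\]
\end{lem}

\begin{proof}
Cut $J$ into windows of length $l=\ve^{-1/3}\bar w\le\ve^{2/3}$ and a remainder, which contributes $O(\ve^{2/3})$. By \eqref{twosided} and \eqref{polar}, we may freeze $\cE_k$ on a window, and replace $\dot\theta_k$ by the initial value of $f_k$, with relative errors $O(\ve^{2/3})$. Since
\[
\ve^{-1/3}/C\le f_kl\le C\ve^{-1/3}\delta^{-1/2},
\]
this changes the phases, and hence the mean of $s_js_{j+1}$, by $O(\ve^{1/3}\delta^{-1/2})$. Next we truncate at order $Q$ the series
\begin{equation}\label{fourier}
s(\theta)=\frac2\pi\sum_{k\ge1}\frac{\sin2\pi k\theta}{k},
\end{equation}
with a root mean square error $O(Q^{-1/2})$. For $k,k'\le Q$ we have $|kf_j\pm k'f_{j+1}|\ge\omega\min(f_j,f_{j+1})$. So the term $(k,k')$ of the product has mean $O(\ve^{1/3}/(\omega kk'))$, and summing these terms gives the result.
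\end{proof}

In a block of resonant contacts, the alternating sum of the $\cE_j$ is nearly conserved, while the resonances fix their ratios. Unless that sum is small, no change is possible. The next lemma adapts to this situation the confinement argument of Nekhoroshev \cite{N}.

\begin{lem}\label{lem:confine}
Let $\delta=\ve^{2\zeta}$. If $\kappa(t_0)\ge\delta/2$, then each $\log\cE_j$ oscillates by at most $\delta^2$ on $[t_0,t_0+1]$.
\end{lem}

\begin{proof}
We work on the largest interval $[t_0,t_1]\subset[t_0,t_0+1]$ on which all the sums $\Sigma=\sum_{j=a}^b(-1)^j\cE_j$ satisfy $|\Sigma|\ge\delta/4$. Take $Q=\lceil\ve^{-1/10}\rceil$ and $\omega=Q^{-5/2}$. By Lemma \ref{lem:nonres}, a link that is non-resonant on an interval $J$ with $|J|\le Q^{-2}$ has $\Phi_j(J)=O(\omega)$. Put $\omega_k=(C_*/\delta)^k\omega$, where $C_*$ is a large constant. At low energy
\begin{equation}\label{omegaN}
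Q^2\omega_N\le C_*^N\delta^3\le\delta^2 .
\end{equation}

We claim that, if $|J|\le Q^{-2}$ and the links $a-1$ and $b$ are non-resonant throughout $J$, then $\log\cE_a,\dots,\log\cE_b$ oscillate on $J$ by at most $\omega_k$, where $k=b-a+1$. By \eqref{flux} the corresponding sum $\Sigma$ oscillates by $O(\omega)$. This proves the claim for $k=1$. For $k>1$ we argue by induction, and distinguish two cases.

1. Suppose that $\operatorname{dist}(r_j,\cZ)>3\omega_{k-1}$ at some instant of $J$, for some $a\le j<b$. On the largest subinterval around that instant on which link $j$ is non-resonant, the induction hypothesis applies to the blocks $[a,j]$ and $[j+1,b]$. There $r_j$ oscillates by at most $\omega_{k-1}$, so its distance from $\cZ$ stays above $2\omega$. The subinterval is therefore all of $J$, and the claim follows.

2. Otherwise all these $r_j$ stay within $3\omega_{k-1}$ of $\cZ$. The points of $\cZ$ are at least $1/(2Q^2)$ apart, so by \eqref{omegaN} each $r_j$ stays near a single one. Hence, given $t,t'\in J$, there is $\lambda>0$ with $\cE_j(t')=\lambda\cE_j(t)(1+O(\omega_{k-1}))$ for $a\le j\le b$. It follows that
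\[
\Sigma(t)+O(\omega)=\Sigma(t')=\lambda\big(\Sigma(t)+O(\omega_{k-1})\big).
\]
Thus $\lambda=1+O(\omega_{k-1}/\delta)$, which proves the claim if $C_*$ is large.

We apply the claim with $a=1$, $b=N$ on at most $Q^2$ consecutive intervals. By \eqref{omegaN}, each $\log\cE_j$ oscillates by at most $\delta^2$ on $[t_0,t_1]$. In particular all the sums satisfy $|\Sigma|>\delta/4$ at $t_1$, so $t_1=t_0+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:typical}}

Let the hypothesis hold at $t_0$, and put $\delta_k=H(t_0+k)^\zeta$. Lemma \ref{lem:decay} gives $\sum_k\delta_k^2\le C\delta_0^2$. If Lemma \ref{lem:confine} applies at $t_0,\dots,t_0+k-1$, then $\kappa(t_0+k)\ge\delta_0-C\delta_0^2\ge\delta_k/2$, and it applies at $t_0+k$ as well. Hence each $e^{2\mu t/3}E_j$ has a positive limit, and every contact has rate $\mu/3$.

For small $h$, the set $\{H\le h\}$ is contained in a set $\{\sum E_j+|c|^2+|\dot c|^2\le Ch\}$ of comparable measure. The element $du_j\,d\dot u_j$ is a constant multiple of $\sqrt{E_j}\,dE_j\,d\theta_j$. So on the larger set the vector $(E_j/\sum E_k)_j$ has a bounded density on the simplex, and the condition $\kappa<h^\zeta$ selects a fraction $O(h^\zeta)$ of the measure.\qed

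\section{Anomalous Motions}\label{sec:anomalous}

By \eqref{master}, the top contact decays fastest if the contact below it has its impacts when $s_N^2=1$, and slowest if it has them when $s_N=0$. We shall see that these phases can be prescribed when $w_N$ is small compared with $w_{N-1}^2$. To use the slow phases repeatedly without leaving this regime, we need contact $N-1$ to have a rate smaller than $\mu/3$. This will be obtained by locking it to contact $N-2$.

\subsection{Maps between Impacts}

We use a bouncing contact $d$ as a clock, and define
\[
\theta_d(T_m)=m,\qquad\tau_m=T_{m+1}-T_m,\qquad h_m=2w_d(T_m)/g_d .
\]
In error terms we write $h$ for $h_m$, and $\ve$ is evaluated at the beginning of the flights under consideration. Integrating \eqref{u} over a flight we get, for any $T\in[T_m,T_{m+1}]$,
\begin{equation}\label{momentum}
\tfrac12g_d(h_m+h_{m+1})=\tau_m\big(g_d+\eta_d(T)+O(\ve h)\big)+\mu\Delta_m,
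\end{equation}
where $\Delta_m$ is the increment of $(Au)_d$ over the flight. In all our applications $\Delta_m=O(h^2)$. Using $T=T_m$ for two consecutive flights then gives
\begin{equation}\label{ratio}
\frac{\tau_m}{\tau_{m-1}}=1+\frac{h_{m+1}-h_{m-1}}{h_{m-1}+h_m}+O\Big(\ve h+\frac{|\Delta_{m-1}|+|\Delta_m|}h\Big).
\end{equation}

Let $j$ be a bouncing contact whose only neighbor is $d$. We define a corrected phase $\vartheta=\theta_j+O(\ve)$ by $\lfloor\vartheta\rfloor=\lfloor\theta_j\rfloor$ and $s(\vartheta)=\dot u_j/v_j$. We set
\begin{equation}\label{K}
\Theta_m=\vartheta(T_m^+),\qquad K_m=\Theta_{m+1}-\Theta_m=\frac{g_jh_m}{2w_j(T_m)}(1+O(\ve))+O(\ve).
\end{equation}

\begin{lem}\label{lem:fast}
If $K_{m-1}\ge1$ then, with $\ve'=\ve+1/K_{m-1}$,
\[
\frac{K_m}{K_{m-1}}=\frac{\tau_m}{\tau_{m-1}}\Big(1+\frac{\mu h_m}6\big(2+\beta_j(3s(\Theta_m)^2-1)\big)+O(\ve'h)\Big).
\]
\end{lem}

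\begin{proof}
Let $f=G_j/(2v_j)$. Between the times $T_m$ we have $\dot v_j/v_j=O(1)$, and hence $\dot\vartheta=f+O(1)$. At those times $\vartheta$ jumps by $O(h)$. So $K_m=\int_{T_m}^{T_{m+1}}f\,dt+O(h)$, and likewise for $K_{m-1}$.

Between the times $T_m$, equations \eqref{dG} and \eqref{dlogv} give
\[
\frac d{dt}\log f=\mu s_j^2-\frac{\mu\beta_j}2(1+s_j^2)+O(\ve).
\]
The flights of contact $j$ last $O(h/K_{m-1})$. By \eqref{flight}, on the two sides of $T_m$ we thus have
\[
f(t)=f(T_m^\pm)\Big(1+\frac\mu3(1-2\beta_j)(t-T_m)+O(\ve'h)\Big).
\]
At $T_m$ the function $G_j$ jumps by $2\mu A_{jd}w_d=\mu\beta_jg_jh_m$. By \eqref{dlogv}, $\log f$ then jumps by $\frac12\mu\beta_jh_m(1+s(\Theta_m)^2)+O(\ve h)$. Integrating $f$ over the two flights and dividing gives the formula.
\end{proof}

\begin{lem}\label{lem:alone}
Suppose that $w_k(T_m)=O(h^2)$ for all $k\ne d$, and let $e_m=h_m^2+|z(T_m)|$. Then
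\[
\tau_m=\frac{h_m+h_{m+1}}2(1+O(e_m)),\qquad\frac1{h_{m+1}}-\frac1{h_m}=\frac\mu3+O(e_m).
\]
\end{lem}

\begin{proof}
The first formula follows from \eqref{momentum}. In \eqref{W}, the terms $\dot u_d\dot u_k$, $k\neq d$, and $u_d\dot u_d$ are $O(h^3)$. Over the flight the former have integral $O(h^5)$, as an integration by parts shows, and the latter has integral zero. The other terms of $B_d$ are $O(h^4)$. Using the integrating factor $e^{2\mu(t-T_m)/3}=1+O(h)$, we find $\log(h_m/h_{m+1})=\mu\tau_m/3+O(he_m)$. Hence
\[
\frac1{h_{m+1}}-\frac1{h_m}=\frac{2\sinh(\mu\tau_m/6)}{\sqrt{h_mh_{m+1}}}+O(e_m)=\frac\mu3+O(e_m),
\]
because the arithmetic and geometric means of $h_m$ and $h_{m+1}$ have ratio $1+O(h^2)$.
\end{proof}

\begin{rem}\label{rem:one}
For $N=1$ this refines \eqref{law}. In that case $h_n$ and $e^{-\mu T_n/3}$ are of order $1/n$, and the eigenvalues of $\cA$ are the roots of $\lambda^2+\mu\lambda+1/2$. If $\mu<3/2$ their real parts are less than $-\mu/3$, so \eqref{z} gives $e_n=O(n^{-1-\alpha})$ for some $\alpha>0$. Therefore $1/\tau_n-\mu n/3$ converges, and $\tau_n=3/(\mu n)+O(n^{-2})$.
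\end{rem}

Now let $N\ge4$, $d=N-1$ and $b=N-2$, with all lower contacts closed. Then $g_b/g_d=3/2$ and $A_{bd}=A_{dN}=1/2$. We measure the distance from a $3:2$ resonance by
\[
\xi=(\phi,\chi),\qquad\phi=2\theta_b-3\theta_d-\tfrac12,\qquad\chi=(W_b-W_d)/w_d^3,\qquad\xi_m=\xi(T_m).
\]

\begin{lem}\label{lem:lock}
There is a constant matrix $M$ with the following property. Let $0<\alpha<1$, and suppose that $|\xi|\le1/4$, $z=O(h^{1+\alpha})$ and $w_N=O(h^2)$ at time $T_m$. Then $\xi$ changes by $O(h)$ on $[T_m,T_{m+2}]$, we have $\Delta_m=O(h^2|\xi_m|+h^3)$, and
\begin{align*}
\xi_{m+2}&=\xi_m+2h_m\big(M\xi_m+O(|\xi_m|^2+h^\alpha)\big),\\
\frac1{h_{m+2}}&=\frac1{h_m}+2\cdot\frac{23\mu}{72}+O(|\xi_m|+h^\alpha).
\end{align*}
\end{lem}

\begin{proof}
The hypotheses give $w_b/w_d=1+O(h)$ and $\ve=O(h)$ at $T_m$. By \eqref{polar} this persists on $[T_m,T_{m+2}]$, so $\chi$ is bounded there. Let $\Pi_i$ denote fixed odd polynomials in $(s_b,s_d)$. Then $(E_b-E_d)/w_d^3=\chi+\Pi_0+O(h^\alpha)$. In the difference of the equations \eqref{W} for $b$ and $d$, the terms $\dot u_b\dot u_d$ cancel. Using also \eqref{polar}, we obtain
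\begin{align*}
\dot w_d/w_d&=-\mu s_d^2-\tfrac12\mu s_bs_d+O(h^\alpha),\\
\dot\phi&=-g_b\chi+\Pi_1+O(h^\alpha),\\
\dot\chi&=\mu\big(3s_d^2+\tfrac32s_bs_d-\tfrac23\big)\chi+\Pi_2+\tfrac12\mu\dot u_d\dot u_N/w_d^3+O(h^\alpha).
\end{align*}
The right-hand sides are bounded, so $\xi$ changes by $O(h)$. The term containing $\dot u_N$ has integral $O(h^2)$, as in Lemma \ref{lem:alone}.

We have $dt=h_m(1+O(h))\,d\theta_d$ and $\theta_b=\frac32\theta_d+\frac14+\frac12\phi_m+O(h)$. So any polynomial $\Pi(s_b,s_d)$ has integral $2h_m(\overline\Pi(\phi_m)+O(h))$ over $[T_m,T_{m+2}]$, where
\[
\overline\Pi(\phi)=\frac12\int_0^2\Pi\big(s(\tfrac32\theta+\tfrac14+\tfrac12\phi),s(\theta)\big)\,d\theta .
\]
This function is smooth for $|\phi|<1/2$, where the jumps of the two sawtooth functions do not meet. At $\phi=0$ the substitution $\theta\mapsto1-\theta$ reverses the sign of both, so $\overline\Pi_1(0)=\overline\Pi_2(0)=0$. The averaged vector field for $\xi$ therefore vanishes at the origin, and we let $M$ be its derivative there.

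By \eqref{fourier},
\[
\overline{s_bs_d}(0)=\frac1{3\pi^2}\sum_{k\ge1}\frac{(-1)^k}{k^2}=-\frac1{36}.
\]
Since $\frac13-\frac1{72}=\frac{23}{72}$, the formula for $h_{m+2}$ follows. Finally, $s_b^2=\frac14+O(|\xi_m|+h)$ at both $T_m$ and $T_{m+1}$, which gives the bound on $\Delta_m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

We take $d=N-1$ and $j=N$. In case (a) only these two contacts bounce, and we put $\rho=\mu/3$. In case (b) contact $N-2$ bounces as well, and we put $\rho=23\mu/72$. For $\alpha\in(0,1)$ define
\begin{align*}
&\text{(a)}&Z_m&=m^{1+\alpha}z(T_m),&\nu&=1,\\
&\text{(b)}&Z_m&=\big(m^{1+\alpha}z(T_m),\,m^{\alpha/2}\xi_m\big),&\nu&=\alpha/2 .
\end{align*}
Let $\mathcal M$ be the matrix $(1+\alpha)I+\cA/\rho$ in case (a), and its direct sum with $\frac\alpha2I+M/\rho$ in case (b). We fix $\alpha$ so that $\mathcal M$ has no eigenvalue on the imaginary axis. We split $Z=Z^++Z^-$ along its unstable and stable subspaces, and choose inner products on them such that $\pm Z^\pm\cdot\mathcal MZ^\pm\ge|Z^\pm|^2/C$.

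Let $m_0$ be a large even integer. We shall specify below targets $\Theta_m^*$ and tolerances $\delta_m\in[1/\log m,1/4]$, with $K_m^*=\Theta^*_{m+1}-\Theta^*_m\ge m$. We look for a motion with $|\Theta_m-\Theta_m^*|\le\delta_m$ for all $m\ge m_0$.

\subsubsection{The family of initial conditions}
Let $D$ be the product of the closed unit ball of the unstable subspace with $[-1,1]$. To $\lambda=(\lambda^1,\lambda^2)\in D$ we associate the state at time $T_{m_0}$ given by
\[
h_{m_0}=\frac1{\rho m_0},\qquad Z_{m_0}=\lambda^1,\qquad\theta_N=\Theta^*_{m_0},\qquad\frac{g_Nh_{m_0}}{2w_N}=\Big(1+\frac{\lambda^2}2\Big)K^*_{m_0}.
\]
(In case (b), $\phi$ determines $\theta_b$. Then $\chi$ determines $w_b$, because $W_b$ is strictly increasing in $w_b$ near zero.) This state has $\ve=O(1/m_0)$, and therefore $|\Theta_{m_0}-\Theta^*_{m_0}|\le\delta_{m_0}$.

In the variables $z,w_k,\theta_k$ the motion solves a differential equation whose right-hand side is continuous off the hyperplanes $\theta_k\in\mathbb Z$, and these are crossed with positive speed. A locally uniform limit of motions is thus a motion. By compactness and uniqueness, $Z_m$ and $\Theta_m$ are continuous in $\lambda$. We define $\Gamma_{m_0}(\lambda)=\lambda$ and
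\[
\Gamma_m(\lambda)=\Big(Z^+_{2\lfloor m/2\rfloor},\ \frac{\Theta_m-\Theta_m^*}{\delta_m}\Big)\qquad(m>m_0).
\]
We shall apply Lemma \ref{lem:degree} of the appendix to these maps.

\subsubsection{Estimates along the motion}
Suppose that $\Gamma_k(\lambda)\in D$ for $m_0\le k\le m$. We claim that for these $k$
\begin{equation}\label{boot}
\rho kh_k=1+O(k^{-\nu}),\qquad|Z_k^-|\le1\ \text{ if $k$ is even},
\end{equation}
with constants independent of $m_0$ and of the targets.

Assume inductively that the second bound and $1/2\le\rho kh_k\le2$ hold up to some index. Up to that index we then have $z(T_k)=O(k^{-1-\alpha})$ and, in case (b), $\xi_k=O(k^{-\alpha/2})$. (For odd $k$ these follow from the bounds at $k-1$, by \eqref{z} and Lemma \ref{lem:lock}.) Moreover $w_N=O(h_k^2)$, by \eqref{K} and $K_{k-1}\ge k-2$, or by the choice of the initial state if $k=m_0$. Hence $\ve=O(h_k)$, and Lemma \ref{lem:alone} or Lemma \ref{lem:lock} applies.

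Summing the increments of $1/h_k$ from $m_0$ gives the first bound in \eqref{boot}, also at the next index. With \eqref{z} and Lemma \ref{lem:lock} it gives, for even $k$,
\begin{equation}\label{Z}
Z_{k+2}=Z_k+\frac2k\big(\mathcal MZ_k+o(1)\big),
\end{equation}
where $o(1)$ is uniformly small for large $m_0$. So $|Z^-_{k+2}|\le1$, and the induction is complete.

It also follows from \eqref{Z} that $|Z_k^+|=1$ implies $Z_k^+\cdot Z_{k+2}^+>1$. This is the hypothesis of Lemma \ref{lem:degree} for the first component. For the second component it holds at $m=m_0$, because $K_{m_0}=(1+\lambda^2/2+O(1/m_0))K^*_{m_0}$.

For $m>m_0$, formula \eqref{ratio} and Lemmas \ref{lem:alone} and \ref{lem:lock} give $\tau_m/\tau_{m-1}=1-1/m+O(m^{-1-\nu})$. Lemma \ref{lem:fast} then becomes
\begin{equation}\label{map}
K_m=K_{m-1}\Big(1+\frac{p(\Theta_m)}m+O(m^{-1-\nu})\Big),\qquad p(\Theta)=\frac\mu{6\rho}\big(1+3s(\Theta)^2\big)-1 .
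\end{equation}
It remains to choose the targets in such a way that
\begin{equation}\label{exit}
\Theta_m=\Theta_m^*\pm\delta_m\quad\Longrightarrow\quad\pm(\Theta_{m+1}-\Theta^*_{m+1})\ge\delta_{m+1}.
\end{equation}
Lemma \ref{lem:degree} will then provide a motion that follows the targets, and satisfies \eqref{boot}, forever.

\subsubsection{The case (a)}
Here $p=(3s^2-1)/2$. We look for a motion in which $K_m$ grows by about one at each step, as in the accelerator modes of the standard map \cite{C}. Let $C$ be the constant implied in \eqref{map}. Fix an integer $r\ge2C+1$, take $m_0\ge r$, and put
\[
\Theta_m^*=\tfrac12m(m-1)+rm-\tfrac14,\qquad\delta_m=\tfrac14,\qquad\text{so that }K_m^*=m+r .
\]
If $\Theta_m=\Theta_m^*+\frac14$, then $p(\Theta_m)=1$ and $K_{m-1}\ge m-1+r$. Hence
\[
K_m\ge(m-1+r)\Big(1+\frac1m-\frac C{m^2}\Big)\ge m+r .
\]
If $\Theta_m=\Theta_m^*-\frac14$, then $p(\Theta_m)=-1/2$, so $K_m\le K_{m-1}\le m-1+r$. This proves \eqref{exit}.

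For the resulting motion $h_m\sim3/(\mu m)$ and $K_m\sim m$. During the $m$-th flight of contact $N-1$, the impacts of contact $N$ thus have $n\sim m^2/2$ and $\tau_n^{(N)}\sim h_m/K_m\sim3/(\mu m^2)$. Therefore $\mu n\tau_n^{(N)}\to3/2$.

\subsubsection{The case (b)}
Now $p=(36s^2-11)/23$, and its maximum $25/23$ exceeds one. This allows $K_m/m$ to diverge, so that the phases can be prescribed freely, as in the anti-integrable limit \cite{AA}.

Call $m$ \emph{slow} if $\log m\in[k^3,k^3+k]$ for some integer $k$, and \emph{fast} otherwise. Let $\delta_m=1/\log m$. Put $\psi_m=\frac12+\delta_m$ for slow $m$, and $\psi_m=1-\delta_m$ for fast $m$. We start from $\Theta^*_{m_0}=\psi_{m_0}$ and $\Theta^*_{m_0+1}=m_0^2+\psi_{m_0+1}$. Then we let $\Theta^*_{m+1}$ be the least element of $\psi_{m+1}+\mathbb Z$ such that
\[
K_m^*\ge K_{m-1}^*\big(1+p(\psi_m)/m\big).
\]
The sum of the reciprocals of the slow indices up to $m$ is $O((\log m)^{2/3})$. Hence
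\[
\log K_m^*\ge2\log m_0+\tfrac{24}{23}\log(m/m_0)-C(\log m)^{2/3},
\]
and $K_m^*\ge m^{1.01}$ if $m_0$ is large. By \eqref{map},
\[
\Theta_{m+1}-\Theta^*_{m+1}=\frac{K^*_{m-1}}m\big(p(\Theta_m)-p(\psi_m)+O(m^{-\nu})\big)+O(1).
\]
On $[1/2,1]$ we have $s(\psi)^2=(2\psi-1)^2$, so $\pm(p(\psi_m\pm\delta_m)-p(\psi_m))\ge\delta_m^2$. Since $\delta_m^2$ decays more slowly than any power of $m$, \eqref{exit} follows.

For the resulting motion $\tau_m\sim1/(\rho m)$, which is the assertion about contact $N-1$. In particular, the durations of the successive runs of slow indices, and of fast indices, tend to infinity. The measure $(AR)_N$ is carried by the times $T_m$. At these times $s_N^2\to0$ along the slow runs, and $s_N^2\to1$ along the fast runs.

Let $t_n$ be the last impact of contact $N$ in a run. By \eqref{master}, the integrand of \eqref{count} tends to $e^{-\mu\sigma/6}$ along the slow runs, and to $e^{-2\mu\sigma/3}$ along the fast runs. So $6$ and $3/2$ are limit points of $\mu n\tau_n^{(N)}$. By Theorem \ref{thm:main} they are its upper and lower limits.\qed

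\section{The Case of Two Balls}\label{sec:two}

We now prove Theorem \ref{thm:two}. If one contact is closed, \eqref{W} shows that the other is closed or has rate $\mu/3$. So let both contacts bounce. By Theorem \ref{thm:typical} we may assume that $\kappa<H^\zeta$ at all large times. By continuity, either $E_1/E_2\to1$, or $w_j/w_d=O(\ve^\zeta)$ for a fixed labelling $\{j,d\}=\{1,2\}$.

In the first case $f_1/f_2\to g_1/g_2=\sqrt2$, which is irrational. For each $Q$, Lemma \ref{lem:nonres} then applies at all large times with fixed $\omega$ and $\delta$. Since $Q$ is arbitrary, $\Phi_1(J)\to0$ uniformly in $J$ as $t_0\to\infty$. By \eqref{flux} both contacts have rate $\mu/3$.

In the second case \eqref{W} gives $\dot W_d/W_d=-\frac23\mu+O(\ve^\zeta)$, so $e^{\mu t/3}w_d$ has a positive limit. By \eqref{twosided}, $e^{2\mu t/3}w_j$ has a limit in $(0,\infty]$. This limit is infinite if $j=1$, because $\beta_1=1/2$. If it is finite, then $j=2$ has rate $2\mu/3$. It remains to show that contact $j$ has rate $\mu/3$ when the limit is infinite.

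In that situation $K_m\to\infty$ and $k_m=\frac13\mu\beta_jh_mK_{m-1}\to0$. Formula \eqref{ratio} gives $\tau_m/\tau_{m-1}=1-\mu h_m/3+o(h_m)$, so Lemma \ref{lem:fast} yields
\[
K_m-K_{m-1}=k_m\big(p(\Theta_m)+o(1)\big),\qquad p=(3s^2-1)/2 .
\]
The function $p$ is continuous and has mean zero. Fix $\delta>0$. By the equidistribution of irrational rotations, there is an integer $l$ such that the periodic set
\[
U=\Big\{K:\ \Big|\sum_{i=1}^lp(\Theta+iK)\Big|\le\delta l\ \text{ for all }\Theta\Big\}
\]
has density at least $1/2$. Let $\Psi(K)$ be the measure of $U\cap[0,K]$. We claim that, for large $m$,
\[
|\Psi(K_{m+l})-\Psi(K_m)|\le2\delta\sum_{i=1}^lk_{m+i}.
\]
Indeed, the left-hand side vanishes unless some $K\in U$ lies between $K_m$ and $K_{m+l}$. If one does, then $\Theta_{m+i}=\Theta_m+iK+o(1)$ and $k_{m+i}\sim k_m$ for $i\le l$, so the bound holds for $|K_{m+l}-K_m|$ itself.

Over a unit interval of time, $K_m$ stays comparable with its initial value $K$, and $\sum k_m=O(K)$. Thus $\Psi(K_m)$, and with it $K_m$, changes by $O(\delta K+1)$. Since $\delta$ is arbitrary, the relative change of $K_m$ tends to zero. By \eqref{K}, contact $j$ has the same rate as contact $d$.\qed

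\section{Discussion and Conclusions}\label{sec:end}

The order $1/n$ of the times of flight survives in a column of any height, for all initial conditions. The constant $3/\mu$ holds for all bouncing motions only when there is one ball. For one ball, the late dynamics can be summarized by a restitution coefficient that depends on the impact speed \cite{CMP}. Theorems \ref{thm:sharp} and \ref{thm:typical} show that no single coefficient of this kind describes all the motions of a column, because the decay at a contact also depends on its phase relative to its neighbors.

Some questions are left open. We have not determined the best upper bound for $N=3$, nor the best bounds at each of the lower contacts of a tall column. Moreover, Theorem \ref{thm:typical} shows that the exceptions to \eqref{law} have density zero at the state of rest, but we do not know whether they have measure zero for every $N$.

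\section{Appendix}

The following is a form of the method of covering relations \cite{ZG}.

\begin{lem}\label{lem:degree}
Let $D\subset\mathbb R^{d_1}\times\mathbb R^{d_2}$ be the product of the closed unit balls. For $m\ge m_0$ let $\Gamma_m=(\Gamma_m^1,\Gamma_m^2):D\to\mathbb R^{d_1}\times\mathbb R^{d_2}$ be continuous, with $\Gamma_{m_0}$ the identity. Suppose that $\Gamma^i_m(\lambda)\cdot\Gamma^i_{m+1}(\lambda)\ge1$ whenever $|\Gamma_m^i(\lambda)|=1$ and $\Gamma_k(\lambda)\in D$ for all $k\le m$. Then there is $\lambda$ such that $\Gamma_m(\lambda)\in D$ for all $m$.
\end{lem}

\begin{proof}
Let $U_m$ be the open set on which $\Gamma_{m_0},\dots,\Gamma_m$ all take values in the interior of $D$. We show by induction that $\deg(\Gamma_m,U_m,0)=1$. This is clear for $m=m_0$.

If $\lambda\in\partial U_m$, then $\Gamma_k(\lambda)\in D$ for all $k\le m$, and $|\Gamma^i_k(\lambda)|=1$ for some $i$ and some $k\le m$. The hypothesis carries this equality up to $k=m$, and then gives $\Gamma_m^i(\lambda)\cdot\Gamma^i_{m+1}(\lambda)\ge1$. So the linear homotopy from $\Gamma_m$ to $\Gamma_{m+1}$ has no zero on $\partial U_m$. The zeros of $\Gamma_{m+1}$ in $U_m$ belong to $U_{m+1}$, and excision completes the induction.

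The nested compact sets $\overline{U_m}$ are therefore non-empty, and any point of their intersection has the required property.
\end{proof}

\begin{thebibliography}{9}

\bibitem{MY}S. McNamara, W. R. Young, \emph{Inelastic Collapse and Clumping in a One-Dimensional Granular Medium}, Phys. Fluids A, \textbf{4}, 496--504, (1992).

\bibitem{CMP}A. M. Cherubini, G. Metafune, F. Paparella, \emph{On the Stopping Time of a Bouncing Ball}, arXiv:0706.1978, (2007).

\bibitem{PP}F. Paparella, G. Passoni, \emph{Absence of Inelastic Collapse for a 1D Gas of Grains with an Internal Degree of Freedom}, Comput. Math. Appl., \textbf{55}, 218--229, (2008).

\bibitem{B00}P. Ballard, \emph{The Dynamics of Discrete Mechanical Systems with Perfect Unilateral Constraints}, Arch. Rational Mech. Anal., \textbf{154}, 199--274, (2000).

\bibitem{B01}P. Ballard, \emph{Formulation and Well-Posedness of the Dynamics of Rigid-Body Systems with Perfect Unilateral Constraints}, Phil. Trans. R. Soc. Lond. A, \textbf{359}, 2327--2346, (2001).

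\bibitem{N}N. N. Nekhoroshev, \emph{An Exponential Estimate of the Time of Stability of Nearly-Integrable Hamiltonian Systems}, Russian Math. Surveys, \textbf{32}(6), 1--65, (1977).

\bibitem{C}B. V. Chirikov, \emph{A Universal Instability of Many-Dimensional Oscillator Systems}, Phys. Rep., \textbf{52}, 263--379, (1979).

\bibitem{AA}S. Aubry, G. Abramovici, \emph{Chaotic Trajectories in the Standard Map. The Concept of Anti-Integrability}, Physica D, \textbf{43}, 199--219, (1990).

\bibitem{ZG}P. Zgliczy\'nski, M. Gidea, \emph{Covering Relations for Multidimensional Dynamical Systems}, J. Differential Equations, \textbf{202}, 32--58, (2004).

\end{thebibliography}
\end{document}
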